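\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Crit}{Crit}

\title{Jumping Ext groups and stable sheaves\\ on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

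\begin{document}
\maketitle

\begin{abstract}
Two rigid sheaves on a Calabi--Yau threefold follow every deformation of the threefold, but the extension groups between them may jump. For simple sheaves with no morphisms between them, we prove that every such jump forces the direct sum to deform to a simple sheaf which is not an extension of the two summands in either order. If the summands are stable with the same reduced Hilbert polynomial, their sum is therefore a limit of stable sheaves. Similarly, a jump in $H^1$ of a non-trivial line bundle of degree zero produces slope stable bundles of rank two. No assumption is made on the size or order of the jump, on the Euler form, or on Massey products. The proof recovers the dimension of the extension group from the Lefschetz number of a monodromy.
\end{abstract}

\section{Introduction}

Let $E_1$ and $E_2$ be stable sheaves on a Calabi--Yau threefold $X$. A classical way to look for new stable sheaves is to deform $E_1\oplus E_2$. A class in one of the groups $\Ext^1(E_2,E_1)$ or $\Ext^1(E_1,E_2)$ always gives a deformation, but the result is an extension and still contains one of the summands. To lose both summands one has to use the two groups at once, and such deformations are obstructed by Yoneda products and by all higher Massey products. The obstructions are the partial derivatives of a potential, see \cite{Thomas,JoyceSong,Toda}. This potential can rarely be computed, and the method has mostly been applied where the obstructions can be analysed by hand, as for $T_X\oplus\cO_X$ in \cite{Huybrechts,LiYau}.

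When $X$ varies in a family there is another piece of information, which is easy to compute: the dimensions of the two groups may jump. Jumping loci for line bundles, and the leading term of the corresponding potential, are used in \cite{AGLO} to constrain the complex structure of $X$. In this paper we answer the following question.
\begin{quote}
\emph{If $\Ext^1$ between two rigid stable sheaves jumps, must their direct sum be a limit of stable sheaves?}
\end{quote}
The question has a model in knot theory. By Burde \cite{Burde} and de Rham \cite{deRham}, extensions between two characters of a knot group appear at the roots of the Alexander polynomial. Heusener, Porti and Su\'arez \cite{HPS} showed that at a simple root the sum of the characters is a limit of irreducible representations. For sheaves, the analogue of a simple root is a transverse jump of both dimensions from $0$ to $1$, and there the implicit function theorem gives a positive answer. We have not seen the general question recorded as a conjecture, and we know of no earlier answer to it, even for line bundles.

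We work over $R=\C[[t]]$. A \emph{Calabi--Yau family} is a smooth projective morphism $\cX\to\Spec R$, with geometrically connected fibres of dimension three and $\omega_{\cX/R}\simeq\cO_\cX$. Its special fibre is denoted by $X$, and a subscript $\eta$ denotes a generic fibre. A \emph{rigid pair} consists of $R$-flat coherent sheaves $\cE_1,\cE_2$ on $\cX$ whose special fibres satisfy
\begin{equation}\label{eq:pair}
\Hom(E_i,E_i)=\C,\qquad \Ext^1(E_i,E_i)=0,\qquad \Hom(E_1,E_2)=\Hom(E_2,E_1)=0 .
\end{equation}
The pair \emph{jumps} if, for one of the two orderings,
$$\dim\Ext^1(\cE_{2,\eta},\cE_{1,\eta})<\dim\Ext^1(E_2,E_1).$$

A \emph{deformation} of $E_1\oplus E_2$ is a local $\C$-algebra map $R\to A=\C[[s]]$, together with an $A$-flat coherent sheaf $\cG$ on $\cX_A$ with special fibre $E_1\oplus E_2$. We allow $t$ to map to zero. The deformation is \emph{irreducible} if $\cG_\eta$ receives no non-zero morphism from the pull-back of $\cE_1$ or of $\cE_2$. Our main result is the following.

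\begin{Thm}\label{thm:main}
If a rigid pair on a Calabi--Yau family jumps, then $E_1\oplus E_2$ has an irreducible deformation. The generic fibre of any irreducible deformation is simple.
\end{Thm}

The two groups may have different dimensions, and both may be non-zero on the generic fibre. In terms of stability the theorem reads as follows. We fix a relatively ample line bundle.

\begin{Thm}\label{thm:stable}
Suppose that a rigid pair jumps, and that $E_1$ and $E_2$ are Gieseker stable with the same reduced Hilbert polynomial. Then $E_1\oplus E_2$ has a deformation whose geometric generic fibre is Gieseker stable.
\end{Thm}

For line bundles it is enough that the degrees agree.

\begin{Thm}\label{thm:line}
Suppose that $H^1(X,\cO_X)=0$. Let $\mathcal L$ be a line bundle on $\cX$ whose special fibre $L$ is non-trivial and of degree zero. If $h^1(\mathcal L_\eta)<h^1(L)$, then $\cO_X\oplus L$ has a deformation whose geometric generic fibre is a slope stable bundle of rank two.
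\end{Thm}

When one of the groups vanishes generically we obtain a necessary and sufficient condition.

\begin{Cor}\label{cor:iff}
Suppose that one of the two $\Ext^1$ groups of a rigid pair vanishes on the generic fibre. Then $E_1\oplus E_2$ has an irreducible deformation if and only if $\Ext^1(E_1,E_2)$ and $\Ext^1(E_2,E_1)$ are both non-zero.
\end{Cor}

The proof goes as follows. The potential of the pair is a function $W_t$ on a cone of matrices of rank at most one. Irreducible deformations come from critical points away from the vertex, and a jump is a drop in the rank of the linear part of $W_t$. If there are no such critical points, then the monodromy of $W_t$ on a resolution of the cone does not depend on $t$. A theorem of A'Campo \cite{ACampo} shows that the Lefschetz number of this monodromy determines the rank, so the rank cannot drop. The idea of reading the lowest order part of a function from its monodromy is A'Campo's, and it has been developed much further for multiplicities in \cite{BobadillaPelka}. The construction of the potential from a Chern--Simons functional is also standard \cite{Thomas,JoyceSong}. We give it in full, since we need it over $R$ and for arbitrary coherent sheaves.

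Section \ref{sec:alg} proves the statement about functions on the cone and deduces a version of Theorem \ref{thm:main} for differential graded algebras with a trace. In Section \ref{sec:geom} we attach such an algebra to a rigid pair and prove the results above. Section \ref{sec:persp} describes what the method leaves open. Section \ref{sec:ex} illustrates the hypotheses and applies Theorem \ref{thm:line} to hypersurfaces in $\PP^1\times\PP^1\times\PP^2$.

\tableofcontents

\section{Algebraic setup}\label{sec:alg}

\subsection{Functions on the cone of rank one matrices}

\paragraph{The cone and its resolution.}
Fix $p,q\ge1$. Let $V$ be the variety of $p\times q$ matrices $z$ of rank at most one. It is smooth away from $0$. Its coordinate ring is the subring of $\C[x_1,\dots,x_p,y_1,\dots,y_q]$ generated by the products $z_{ij}=x_iy_j$. We use the resolution
$$\rho\colon Y=\{([x],z)\in\PP^{p-1}\times V : z\in x\otimes\C^q\}\longrightarrow V .$$
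The manifold $Y$ is the total space of $\cO(-1)^{\oplus q}$ over $\PP^{p-1}$. The map $\rho$ is proper and is an isomorphism over $V\setminus\{0\}$, and $\rho^{-1}(0)$ is the zero section.

We consider families of functions on $V$ of the form
\begin{equation}\label{eq:W}
W_t(z)=\sum_{i,j}\Delta_{ij}(t)\,z_{ij}+(\text{terms of degree at least two in }z),
\end{equation}
and call the matrix $\Delta(t)$ the \emph{linear part}.

\paragraph{Monodromy.}
The \emph{Lefschetz number} of a monodromy is the alternating sum of its traces on the cohomology of the fibre. We use the following theorem, which does not require the critical point to be isolated.

\begin{Thm}[A'Campo \cite{ACampo}]\label{thm:acampo}
Let $g\colon(\C^n,0)\to(\C,0)$ be a non-zero holomorphic germ with $dg(0)=0$. Then the monodromy of its Milnor fibration has Lefschetz number zero.
\end{Thm}

\begin{Prop}\label{prop:analytic}
Let $W$ be as in \eqref{eq:W}, polynomial in $z$ with coefficients in $\C\{t\}$. Suppose there is a neighbourhood $U$ of $0$ in $V$ such that, for all small $t$, the function $W_t$ has no critical point in $U\setminus\{0\}$. Then $\rk\Delta(t)$ is constant for small $t$.
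\end{Prop}

\begin{proof}
Put $g_t=W_t\circ\rho$. By Sard's theorem there is $\epsilon>0$ such that the ball $\{\|z\|\le\epsilon\}$ of $V$ lies in $U$, and the manifold $W_0^{-1}(0)\cap U\setminus\{0\}$ is transverse to its boundary. The preimage $M\subset Y$ of this ball is a compact manifold with boundary. The restriction $g_0|_{\partial M}$ is a submersion along its zero set. By compactness there are $\delta,r>0$ such that, for $|t|\le r$, the map $g_t|_{\partial M}$ is a submersion wherever $|g_t|\le\delta$. We take $r$ small enough for the hypothesis on critical points to apply.

All critical points of $g_t$ in $M$ lie on the zero section, where $g_t$ vanishes. At a point $[x]$ of the zero section, the derivative of $g_t$ in the normal direction $x\otimes y$ is $x^{T}\Delta(t)y$. Hence $\Crit(g_t)\cap M$ is the projective space $\PP(\ker\Delta(t)^T)$, and
\begin{equation}\label{eq:crit}
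\chi\big(\Crit(g_t)\cap M\big)=p-\rk\Delta(t).
\end{equation}

Set $M_t=M\cap\{|g_t|\le\delta\}$ and $F_t=M\cap g_t^{-1}(\delta)$. The map $g_t$ makes $M_t\setminus g_t^{-1}(0)$ a locally trivial fibration over the punctured disc. Let $\Lambda_t$ be the Lefschetz number of its monodromy on $F_t$. We claim that $\chi(M_t)$ and $\Lambda_t$ do not depend on $t$.

Indeed, the $M_t$ are compact manifolds with corners. The projection from their union to $\{|t|\le r\}$ is a submersion on the interior, on each face and on the corners. By Ehresmann's theorem they are all diffeomorphic. Likewise $(t,g_t)$ is a proper submersion from the union of the faces $\{|g_t|=\delta\}$, and from its boundary, to the product of $\{|t|\le r\}$ with a circle. So the monodromies around this circle are conjugate for all $t$. This proves the claim.

Now fix $t$ and consider the triangle $\C\to\psi\to\phi$ of nearby and vanishing cycles of $g_t$ on $M\cap g_t^{-1}(0)$, see \cite[Chapter 4]{Dimca}. Since $g_t|_{M_t}$ is proper and is a fibration over the punctured disc, the hypercohomology groups of the first two terms are $H^*(M_t)$ and $H^*(F_t)$. The monodromy acts trivially on the first of them. The complex $\phi$ vanishes at regular points of $g_t$, including those of $\partial M$. It is thus a constructible complex on the projective space $\Crit(g_t)\cap M$.

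The stalk of $\phi$ at a critical point is the reduced cohomology of the local Milnor fibre. By Theorem \ref{thm:acampo}, the alternating trace of the monodromy on each of these stalks is $-1$. The alternating trace on hypercohomology is the integral of the stalkwise traces against the Euler characteristic. To see this, split $\phi$ into generalised eigenspaces of the monodromy and use the additivity of the Euler characteristic for each of them. We obtain
$$\Lambda_t-\chi(M_t)=-\chi\big(\Crit(g_t)\cap M\big).$$
The left hand side is independent of $t$, and \eqref{eq:crit} concludes the proof.
\end{proof}

\paragraph{Formal families.}
Let $S=\C[[t,x_1,\dots,x_p,y_1,\dots,y_q]]$, with maximal ideal $\m$. Give $t$, $x_i$ and $y_j$ the weights $0$, $1$ and $-1$. The series of weight zero form a ring $S_0$, which is the completed local ring of $\C\times V$ at the origin. Write $\n\subset S_0$ for the ideal generated by the $z_{ij}$. An element of $\n$ is a formal family as in \eqref{eq:W}.

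\begin{Prop}\label{prop:formal}
Let $W\in\n$, and suppose that $\rk\Delta(0)$ is smaller than the rank of $\Delta(t)$ over $\C((t))$. Then there is a local $\C$-algebra map $S\to\C[[s]]$ which annihilates all $\partial W/\partial x_i$ and $\partial W/\partial y_j$, and under which the vectors $x$ and $y$ both have non-zero image.
\end{Prop}

\begin{proof}
Let $J\subset S$ be the ideal generated by these partial derivatives. Suppose that some $x_iy_j$ is not in $\sqrt J$. Then there is a prime ideal containing $J$ but not $x_iy_j$, with one-dimensional quotient. The normalisation of this quotient is $\C[[s]]$, and gives the required map.

Suppose instead that every $x_iy_j$ lies in $\sqrt J$. Let $\mathcal D$ be the finite set of operators $x_i\,\partial/\partial x_k$ and $y_j\,\partial/\partial y_l$. They act on $S_0$ as linear vector fields tangent to $V$, and so they preserve the degree in $z$. A series of weight $1$ is an $S_0$-linear combination of the $x_i$, and similarly for weight $-1$. Taking components of weight zero therefore gives, for some $N\ge1$,
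$$\n^N\subset (DW : D\in\mathcal D)\qquad\text{in }S_0 .$$
In particular, for each monomial $\mu$ of degree $N$ in $z$ there are $c_{\mu,D}\in S_0$ with
\begin{equation}\label{eq:system}
\mu\equiv\sum_{D\in\mathcal D}c_{\mu,D}\,DW \pmod{\n^{N+1}} .
\end{equation}
Modulo $\n^{N+1}$, the elements $W\in\n$ and $c_{\mu,D}$ have finitely many coefficients in $\C[[t]]$, and \eqref{eq:system} is a finite system of polynomial equations in these coefficients. By Artin's theorem \cite{Artin}, a formal solution of such a system agrees to any prescribed order with a convergent one.

We thus find $W'$ satisfying \eqref{eq:system}, which is polynomial in $z$, has coefficients in $\C\{t\}$ and has no constant term. If the order of approximation is large enough, its linear part $\Delta'$ has $\Delta'(0)=\Delta(0)$, and each non-zero minor of $\Delta$ remains non-zero for $\Delta'$. Hence $\rk\Delta'(t)>\rk\Delta'(0)$ for small $t\ne0$.

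By Nakayama's lemma, \eqref{eq:system} implies that $\n^N\subset(DW' : D\in\mathcal D)$ in the analytic local ring of $\C\times V$. All the $DW'$ vanish at a critical point of $W'_t$ on $V\setminus\{0\}$, so there is no such point near the origin of $\C\times V$. This contradicts Proposition \ref{prop:analytic}.
\end{proof}

\subsection{The potential of a pair}

\paragraph{Calabi--Yau pairs.}
Let $\g$ be a differential graded $R$-algebra which is torsion-free as an $R$-module. Suppose that $1=e_1+e_2$, where the $e_i$ are closed orthogonal idempotents of degree zero. We put $\g_{ij}=e_i\g e_j$, and think of it as the complex of morphisms from the $j$-th object to the $i$-th. Let $\bar\g=\g/t\g$, with differential $d_0$ and cohomology $H=\bigoplus H_{ij}$.

\begin{defn}\label{def:pair}
We call $\g$ a \emph{Calabi--Yau pair} if it is equipped with an $R$-linear map $\tau\colon\g^3\to R$ and the following conditions hold.
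\begin{enumerate}
\item $\tau(da)=0$ and $\tau(ab)=(-1)^{|a||b|}\tau(ba)$.
\item $H^1$ and $H^2$ are finite dimensional, and $\tau$ induces a perfect pairing $H^2\times H^1\to\C$.
\item $H^0$ has basis $e_1,e_2$, and $H^1_{11}=H^1_{22}=0$.
\end{enumerate}
It \emph{jumps} if $H^1(\g_{12}/t^n\g_{12})\to H^1_{12}$ fails to be surjective for some $n$.
\end{defn}

Choose bases $\alpha_1,\dots,\alpha_p$ of $H^1_{12}$ and $\beta_1,\dots,\beta_q$ of $H^1_{21}$. Let $S$ be as above, and put $\xi=\sum x_i\alpha_i+\sum y_j\beta_j$. Choose also a $\C$-linear section of $\g\to\bar\g$ preserving the degree and the indices $ij$. Since $\g$ is flat, this section identifies
$$\g_S=\varprojlim\ \g\otimes_R S/\m^n$$
with the space of power series in $t,x,y$ with coefficients in $\bar\g$. The differential $d$, the product and $\tau$ are $S$-linear on $\g_S$, and $d\equiv d_0$ modulo $t$.

\paragraph{The Kuranishi family.}
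Choose chain maps $\iota\colon H\to\bar\g$ and $\pi\colon\bar\g\to H$ inducing the identity in cohomology, and a homotopy $h$. We take them to preserve the indices $ij$ and to satisfy
$$1-\iota\pi=d_0h+hd_0,\qquad h^2=0,\qquad h\iota=0,\qquad \pi h=0 .$$
They extend coefficientwise to power series. The equation
\begin{equation}\label{eq:b}
b=\iota\xi-h\big((d-d_0)b+b^2\big)
\end{equation}
has a unique solution $b\in\m\g^1_S$, obtained by iteration. The iteration shows three things:
\begin{itemize}
\item $b\equiv\iota\xi$ modulo $\m^2$;
\item $b$ vanishes at $x=y=0$;
\item the component $b_{ij}$ has weight $j-i$.
\end{itemize}
Put $\Phi=db+b^2$ and $\kappa=\pi\Phi$. Let $\kappa_l\in S$ be the coordinates of $\kappa$ in a basis $(\gamma_l)$ of $H^2$. Since $\pi d_0=0$, we have $\kappa_l\in\m^2$.

\begin{Lem}\label{lem:curv}
There are $\omega_l\in\g_S^2$ with $\omega_l\equiv\iota\gamma_l$ modulo $\m$ and $\Phi=\sum_l\kappa_l\omega_l$.
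\end{Lem}

\begin{proof}
Equation \eqref{eq:b} gives $hb=0$ and $\pi b=\xi$, so that $b=\iota\xi+hd_0b$. Comparing this with \eqref{eq:b} gives $h\Phi=0$.

The Bianchi identity $d\Phi+b\Phi-\Phi b=0$ can be written $d_0\Phi=-N\Phi$, where $N=(d-d_0)+[b,\,\cdot\,]$. The operator $N$ is $S$-linear and raises the $\m$-adic order. Therefore
$$\Phi=\iota\kappa+hd_0\Phi=\iota\kappa-hN\Phi,$$
and we may take $\omega_l=(1+hN)^{-1}\iota\gamma_l$.
\end{proof}

\paragraph{The potential.}
We define
$$W=\tau\Big(\tfrac12\,b\,db+\tfrac13\,b^3\Big)\in S .$$
The first condition of Definition \ref{def:pair} implies that $\tau$ vanishes on $\g_{12}$ and $\g_{21}$. Hence $W$ has weight zero. It also vanishes at $x=y=0$, so $W\in\n$. We write $\Delta(t)$ for its linear part.

\begin{Prop}\label{prop:potential}
The derivatives $\partial W/\partial x_i$ and $\partial W/\partial y_j$ generate the same ideal as the $\kappa_l$. We have $\Delta(0)=0$. If the pair jumps, then $\Delta(t)\ne0$.
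\end{Prop}

\begin{proof}
Let $\partial$ be one of the derivations $\partial/\partial x_i$ or $\partial/\partial y_j$. It is $R$-linear, so the two identities satisfied by $\tau$ give
$$\partial W=\tau(\Phi\,\partial b)=\sum_l\kappa_l\,\tau(\omega_l\,\partial b).$$
Modulo $\m$, the square matrix $\big(\tau(\omega_l\,\partial b)\big)$ is the matrix of the pairing between $H^2$ and $H^1$. It is therefore invertible, which proves the first statement. It follows that $\partial W\in\m^2$, and so $\Delta(0)=0$.

Suppose that $\Delta(t)=0$. Then the derivatives $\partial W$ vanish to order at least two in the variables $(x,y)$. The same is then true of $\kappa$ and, by Lemma \ref{lem:curv}, of $\Phi$. Let $a_i$ be the value of $\partial b/\partial x_i$ at $x=y=0$. Differentiating $\Phi=db+b^2$ gives $da_i=0$. By the weights, $a_i$ lies in the $t$-adic completion of $\g_{12}$, and it reduces to $\iota\alpha_i$ modulo $t$. So every class of $H^1_{12}$ lifts to every order, and the pair does not jump.
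\end{proof}

\subsection{Irreducible Maurer--Cartan elements}

Let $R\to A=\C[[s]]$ be a local map. Put $A_n=A/s^n$ and $\g_A=\varprojlim\g\otimes_RA_n$. A \emph{Maurer--Cartan element} is an element $b\in s\g_A^1$ with $db+b^2=0$. It defines a differential $d_b\varphi=d\varphi+b\varphi$ on each of the complexes $\g e_j\otimes_RA_n$.

\begin{Thm}\label{thm:algebraic}
If a Calabi--Yau pair jumps, there are a local map $R\to A$, a Maurer--Cartan element $b$ and an integer $n$ such that the reduction maps
$$H^0(\g e_j\otimes_RA_n,\,d_b)\longrightarrow H^0(\bar\g e_j)=\C e_j,\qquad j=1,2,$$
are both zero.
\end{Thm}

\begin{proof}
By Proposition \ref{prop:potential} we have $\Delta(0)=0\ne\Delta(t)$, and in particular $p,q\ge1$. Proposition \ref{prop:formal} gives a map $S\to A$ which annihilates the $\kappa_l$, and under which $x$ and $y$ have non-zero images. By Lemma \ref{lem:curv}, the image of $b$ is a Maurer--Cartan element. We denote it again by $b$.

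Let $\nu$ be the order of vanishing of the vector $y(s)$. Since $b_{21}$ has weight $-1$ and $b\equiv\iota\xi$ modulo $\m^2$, we have
$$b_{21}\equiv s^\nu\iota\beta\pmod{s^{\nu+1}},\qquad\text{with }0\ne\beta\in H^1_{21}.$$
We show that the first reduction map vanishes for $n=\nu+1$. It then vanishes for all larger $n$. The second map is treated in the same way, using $x(s)$.

Let $\varphi=\varphi_1+\varphi_2$ be a cocycle of degree zero, with $\varphi_i\in\g_{i1}\otimes A_{\nu+1}$. Suppose that its reduction has class $c\,e_1$. One component of the cocycle equation is
\begin{equation}\label{eq:cocycle}
d\varphi_2+b_{22}\varphi_2+b_{21}\varphi_1=0 .
\end{equation}
Suppose that $\varphi_2\equiv s^k\psi$ modulo $s^{k+1}$, with $k<\nu$. Then \eqref{eq:cocycle} gives $d_0\psi=0$. As $H^0_{21}=0$, we can write $\psi=d_0\chi$ with $\chi\in\bar\g_{21}$. Replacing $\varphi$ by $\varphi-s^kd_b\chi$, for a lift of $\chi$, makes $\varphi_2$ divisible by $s^{k+1}$ and does not change $c$.

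After finitely many such steps we have $\varphi_2=s^\nu\psi$. The coefficient of $s^\nu$ in \eqref{eq:cocycle} is then
$$d_0\psi+(\iota\beta)\,\bar\varphi_1=0,$$
where $\bar\varphi_1$ is the reduction of $\varphi_1$. In cohomology this says $c\beta=0$, so $c=0$.
\end{proof}

\section{Geometric interpretation}\label{sec:geom}

Throughout this section, $\cE_1,\cE_2$ is a rigid pair on a Calabi--Yau family $\cX$.

\subsection{The Calabi--Yau pair of two sheaves}

\paragraph{A commutative resolution.}
The usual \v Cech product is not graded commutative, so we compute cohomology in another way. Following Jouanolou \cite{Jouanolou}, choose a Zariski locally trivial bundle of affine spaces $f\colon Z\to\cX$ whose total space is affine. For example, embed $\cX$ in $\PP^N_R$ and pull back the complement of the incidence divisor in $\PP^N\times(\PP^N)^\vee$. Put
$$\cT=f_*\Omega^\bullet_{Z/\cX}.$$
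This is a bounded sheaf of graded commutative differential $\cO_\cX$-algebras, with flat quasi-coherent terms. In characteristic zero, the map $\cO_\cX\to\cT$ is locally an $\cO_\cX$-linear homotopy equivalence. Since $Z$ is affine, the terms of $\cF\otimes\cT$ have no higher cohomology for any quasi-coherent $\cF$. Hence $\Gamma(\cF\otimes\cT)$ computes the cohomology of $\cF$. The construction commutes with base change in $R$.

The scheme $\cX$ is regular and projective, so each $\cE_i$ has a finite locally free resolution $P_i$. As $\cE_i$ is flat over $R$, it remains a resolution after any base change. Put $P=P_1\oplus P_2$ and
$$\g=\Gamma\big(\cX,\mathcal{E}nd(P)\otimes\cT\big),$$
with $e_1,e_2$ the two projections. This algebra is torsion-free over $R$, and $H^k_{ij}=\Ext^k(E_j,E_i)$.

\paragraph{The trace.}
Let $C^\bullet=\Gamma(\cX,\cT)$. The module $H^3(\cX,\cO_\cX)$ commutes with base change, and it has dimension one on both fibres. It is therefore free of rank one.

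It is also a submodule of $C^3/dC^2$, and the quotient embeds in $C^4$, so is torsion-free. For a torsion-free module $Q$ we have $\Ext^1_R(Q,R)=0$. Indeed, $R$ is complete, so $R=\Hom_R(I,I)$ for the injective module $I=\C((t))/R$, and
$$\Ext^1_R(Q,R)=\Hom_R\big(\mathrm{Tor}_1^R(Q,I),I\big)=0 .$$
Consequently an isomorphism $H^3(\cX,\cO_\cX)\to R$ extends to a linear map $\lambda\colon C^3/dC^2\to R$. We define $\tau$ to be the supertrace $\g\to C^\bullet$ followed by $\lambda$.

\begin{Prop}\label{prop:model}
The algebra $\g$ is a Calabi--Yau pair. If
$$\dim\Ext^1(\cE_{2,\eta},\cE_{1,\eta})<\dim\Ext^1(E_2,E_1),$$
then it jumps.
\end{Prop}

\begin{proof}
The supertrace is a chain map. It vanishes on graded commutators because $\cT$ is graded commutative. This gives the first condition of Definition \ref{def:pair}. The second is Serre duality on $X$, and the third is \eqref{eq:pair}.

The complex $\g_{12}$ is a bounded complex of flat modules with finitely generated cohomology. It is therefore quasi-isomorphic, also after any base change, to a complex $K^\bullet$ of finite free modules whose differential vanishes modulo $t$. The rank of $K^k$ is $\dim\Ext^k(E_2,E_1)$, so $K^0=0$. The inequality in the statement says that the differential $K^1\to K^2$ is non-zero. If it is non-zero modulo $t^n$, then $H^1(K^\bullet/t^n)\to K^1/tK^1$ is not surjective.
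\end{proof}

\subsection{From Maurer--Cartan elements to sheaves}

We write $\cE_{i,A}$ for the pull-back of $\cE_i$ to $\cX_A$. The following standard lemma will be used several times.

\begin{Lem}\label{lem:lift}
Let $\cF$ be an $A$-flat coherent sheaf on $\cX_A$, with special fibre $F$.
\begin{enumerate}
\item There is a non-zero morphism from $\cE_{i,A}$ to $\cF$ on the generic fibre if and only if some non-zero morphism $E_i\to F$ lifts to $\cX_A$.
\item If $\Ext^1(E_i,F)=0$, then every morphism $E_i\to F$ lifts.
\end{enumerate}
\end{Lem}

\begin{proof}
Apply $\Hom(\cE_{i,A},\,\cdot\,)$ to the sequence $0\to\cF\xrightarrow{s}\cF\to F\to0$. The module $\Hom(\cE_{i,A},\cF)$ is finite and torsion-free, and its reduction modulo $s$ embeds in $\Hom(E_i,F)$. This proves (1).

The reduction of the finite module $\Ext^1(\cE_{i,A},\cF)$ embeds in $\Ext^1(E_i,F)$. If the latter group is zero, so is this module, by Nakayama's lemma. This proves (2).
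\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After exchanging the indices if necessary, Proposition \ref{prop:model} and Theorem \ref{thm:algebraic} give a local map $R\to A$ and a Maurer--Cartan element $b$. For each $n$ consider
$$\mathcal K_n=\big(P\otimes\cT\otimes_RA_n,\ d+b\big).$$
This is a bounded complex of $A_n$-flat quasi-coherent sheaves on $\cX_{A_n}$. Filter it by the powers of $s$. Each graded piece is quasi-isomorphic to $E_1\oplus E_2$. Hence $\mathcal K_n$ has a single cohomology sheaf $\cG_n$, in degree zero. This sheaf is coherent and flat over $A_n$, and $\cG_{n+1}\otimes A_n=\cG_n$. By Grothendieck's existence theorem, the $\cG_n$ come from an $A$-flat coherent sheaf $\cG$ on $\cX_A$.

The terms of $P_j^\vee\otimes\mathcal K_n$ have no higher cohomology. Therefore
$$\Hom(\cE_j\otimes_RA_n,\cG_n)=H^0(\g e_j\otimes_RA_n,\,d_b),$$
compatibly with reduction modulo $s$. By Theorem \ref{thm:algebraic}, no non-zero morphism $E_j\to E_1\oplus E_2$ lifts to all orders. By Lemma \ref{lem:lift}(1), the deformation $\cG$ is irreducible.

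Finally, let $\cG$ be any irreducible deformation. The module $\End(\cG)$ is free, and its reduction embeds in $\End(E_1\oplus E_2)=\C\times\C$. If its rank were two, the idempotents would lift, because $A$ is complete. Then $\cG$ would have a direct summand with special fibre $E_1$. Lemma \ref{lem:lift} would give a non-zero morphism from $\cE_{1,A}$ to this summand, contradicting irreducibility. So the rank is one and $\cG_\eta$ is simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
If both groups are non-zero on $X$, then the pair jumps and Theorem \ref{thm:main} applies. Conversely, suppose for instance that $\Ext^1(E_1,E_2)=0$. Then $\Ext^1(E_1,E_1\oplus E_2)=0$. By Lemma \ref{lem:lift}, the inclusion of $E_1$ lifts to every deformation, so no deformation is irreducible.
\end{proof}

\subsection{Stability}

Every finite extension of $\C((s))$ has the form $\C((s^{1/k}))$, and irreducibility is preserved by the corresponding base change. We may therefore assume that any given subsheaf of the geometric generic fibre is defined over $\C((s))$.

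\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $\cG$ be an irreducible deformation. Its generic fibre is semistable, because semistability is an open condition \cite[Proposition 2.3.1]{HL}. Suppose that it is not geometrically stable. We may then assume that $\cG_\eta$ has a non-zero proper subsheaf with the same reduced Hilbert polynomial.

Since the Quot scheme is proper, this subsheaf extends to $\cF\subset\cG$ with $\cG/\cF$ flat over $A$. The special fibre $F$ is a non-zero proper subsheaf of $E_1\oplus E_2$, again with the same reduced Hilbert polynomial. Semistable sheaves with this polynomial form an abelian category, in which $E_1$ and $E_2$ are non-isomorphic simple objects. Hence $F=E_i$ for some $i$.

By rigidity and Lemma \ref{lem:lift}, the identity of $E_i$ lifts to a morphism $\cE_{i,A}\to\cF\subset\cG$. This contradicts irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
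A non-zero morphism between line bundles of the same degree is an isomorphism. Together with $H^1(X,\cO_X)=0$, this shows that $\cE_1=\mathcal L$ and $\cE_2=\cO_\cX$ form a rigid pair. The pair jumps by assumption. Let $\cG$ be an irreducible deformation. It is locally free, since it is flat and its special fibre is locally free.

Suppose that its geometric generic fibre is not slope stable. We may then assume that $\cG_\eta$ receives a non-zero morphism from a line bundle of degree at least zero. Since $\cX_A$ is regular, this line bundle extends to a line bundle $\mathcal N$ on $\cX_A$. After multiplication by a power of $s$, the morphism extends to a morphism $\mathcal N\to\cG$ which is non-zero on $X$.

Thus $\mathcal N|_X$ has a non-zero morphism to some $E_i$, and comparing degrees shows that it is an isomorphism. By Lemma \ref{lem:lift}(2), its inverse lifts to $\cE_{i,A}\to\mathcal N$. The composition $\cE_{i,A}\to\cG$ is non-zero on $X$, which contradicts irreducibility.
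\end{proof}

\section{Perspectives}\label{sec:persp}

\subsection{Location and number of the new sheaves}

Our argument is by contradiction, and it does not decide whether the new sheaves live on $X$ or on the nearby threefolds. The first example of Section \ref{sec:ex} shows that the linear part of the potential cannot decide this. Of course, if $E_1\oplus E_2$ has no irreducible deformation on $X$ itself, then the deformation of Theorem \ref{thm:main} has $t(s)\neq0$.

In that case one would like to count the new sheaves. A jump changes the two dimensions by the same amount, so it is invisible to the Euler form which enters the wall-crossing formulas of \cite{JoyceSong}. The proof of Proposition \ref{prop:analytic} suggests looking for such a count among refinements of Donaldson--Thomas invariants which retain the monodromy.

\subsection{More summands}

Consider several rigid stable sheaves with the same reduced Hilbert polynomial, and join two of them by an edge when the pair jumps. It is natural to ask whether their sum is a limit of stable sheaves as soon as this graph is connected. We have not proved this. Theorem \ref{thm:stable} cannot simply be iterated, because the sheaves which it produces need not be rigid.

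\section{Examples}\label{sec:ex}

\paragraph{Potentials with $p=q=1$.}
The following three examples concern formal potentials. We do not claim that each is realised by sheaves. Here $z=xy$.

For $W=t^kz+z^m$, with $k\geq1$ and $m\ge2$, the critical points with $z\ne0$ lie on the curve $t^k+mz^{m-1}=0$, and all of them have $t\ne0$. For $W=t^kz$, which has the same linear part, they all have $t=0$.

For $W=z^2$ both extension groups are non-zero, but there is no jump and no critical point with $z\ne0$. So the jump in Theorem \ref{thm:main} cannot be replaced, at the level of potentials, by the non-vanishing of the two groups.

Finally, add a variable $u$ of weight zero, standing for a deformation of one summand, and take $W=(t-u)z$. The linear part along $u=0$ drops rank at $t=0$. However, the equation $\partial W/\partial u=0$ forces $z=0$. This explains the rigidity hypothesis.

\paragraph{Hypersurfaces of tridegree $(2,2,3)$.}
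Let $B=\PP^1\times\PP^1\times\PP^2$, with hyperplane classes $a,b,c$. A smooth hypersurface $X\subset B$ of class $D=2a+2b+3c$ is a Calabi--Yau threefold with $H^1(X,\cO_X)=0$. We polarise it by $D$ and take $L=\cO(-2,-2,3)$. Since $D^3=54\,bc^2+54\,ac^2+72\,abc$ on $B$, the degree of $L$ on $X$ is
$$(-2a-2b+3c)\cdot D^3=-108-108+216=0 .$$

Write the equation of $X$ as $F=\sum u^\mu v^\nu F_{\mu\nu}(w)$. Here $u^\mu$ and $v^\nu$ run through the quadratic monomials on the two lines, and the nine $F_{\mu\nu}$ are plane cubics. On $B$, the bundles $L(-X)=\cO(-4,-4,0)$ and $L$ have cohomology only in degree two, of dimensions $9$ and $10$. We obtain an exact sequence
$$0\to H^1(X,L)\to\C^9\to H^0(\PP^2,\cO(3))\to H^2(X,L)\to0,$$
in which the middle map sends a basis to the $F_{\mu\nu}$. If these cubics span a space of dimension $k$, then
$$h^1(X,L)=9-k,\qquad h^1(X,L^{-1})=h^2(X,L)=10-k .$$
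In particular $\chi(L)=1$, and $L$ is non-trivial.

Fix $3\le k\le8$. Choose spaces of cubics $U\subset U'$ of dimensions $k$ and $k+1$, with $U$ free of base points. Let $F$ be general with coefficients in $U$, and let $F'$ be general with coefficients in $U'$. By Bertini's theorem $X=\{F=0\}$ is smooth, so $F+tF'=0$ defines a Calabi--Yau family. The dimensions of the two extension groups are as follows.
\begin{center}
\begin{tabular}{c|cc}
 & $\Ext^1(\cO,L)$ & $\Ext^1(L,\cO)$\\ \hline
generic fibre & $8-k$ & $9-k$\\
special fibre & $9-k$ & $10-k$
\end{tabular}
\end{center}
By Theorem \ref{thm:line}, the bundle $\cO_X\oplus L$ is a limit of slope stable bundles of rank two, with $c_1=c_1(L)$ and $c_2=0$, on members of this pencil. For $k\le7$ both groups are non-zero along the whole family. No Yoneda or Massey product had to be computed.

\end{document}
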